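\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Test}{\mathrm{Test}F}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\let\phi\varphi

\begin{document}
\title{Divergence free Einstein tensors on $\RCD(K,N)$ spaces\\ without compactness or volume bounds}
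\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all $\RCD(K,N)$ spaces whose approximate Einstein tensor, defined through the heat kernel embedding, is weakly asymptotically divergence free. They are those on which the density $\di\Haus^n/\di\meas$ has constant Laplacian, where $n$ is the essential dimension. For compact spaces this removes the volume lower bound from a theorem of Honda and Zhu. Without compactness we find the exact range of $(K,n,N)$ in which the property characterizes non-collapsed spaces. For $K=0$ the range is $(n-9)(N-n)<16$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a closed Riemannian manifold with heat kernel $p$, and let $g_t$ be the pull-back of the flat metric of $L^2$ by the map $x\mapsto p(x,\cdot,t)$. B\'erard-Besson-Gallot \cite{BBG} showed that the Einstein tensor $G^g=\Ric^g-\frac12\mathrm{Scal}^gg$ appears in the expansion
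\begin{equation}
c(n)t^{(n+2)/2}g_t=g-\frac{2t}{3}G^g+O(t^2),\qquad c(n):=4(8\pi)^{n/2}.
\end{equation}
The identity $\nabla^*G^g=0$ is therefore a statement about the heat kernel, and it can be tested on singular spaces. The aim of this paper is to decide on exactly which $\RCD(K,N)$ spaces it holds.

Let $(X,\dist,\meas)$ be an $\RCD(K,N)$ space, $N<\infty$, of essential dimension $n$. The limit
\begin{equation}\label{eq:rho}
\rho(x):=\lim_{r\to0^+}\frac{\omega_nr^n}{\meas(B_r(x))}
\end{equation}
exists in $(0,\infty)$ on a set $\mathcal{R}_n^*$ of $n$-regular points of full measure, and $\rho\meas$ is the restriction of $\Haus^n$ to $\mathcal{R}_n^*$ \cite{AHT,BS}. This is the meaning of $\di\Haus^n/\di\meas$ here. In general $\Haus^n$ need not be locally finite \cite{PW}. The metrics $g_t$ and their first order asymptotics were studied in \cite{AHPT,BGHZ}. Honda-Zhu \cite{HZ} introduced the \textit{approximate Einstein tensor}
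\begin{equation}
E_t:=\frac{c(n)t^{(n+2)/2}g_t-\rho g}{t}.
\end{equation}
We use the test forms
\[
\mathcal{V}:=\{\omega\in H^{1,2}_H(T^*X);\ \omega\text{ has compact support and }\delta\omega\in D(\Delta)\}.
\]
We say that $E_t$ is \textit{weakly asymptotically divergence free} if for every $\omega\in\mathcal{V}$ the function $\langle E_t,\nabla\omega\rangle$ is integrable and
\begin{equation}\label{eq:wadf}
\lim_{t\to0^+}\int_X\langle E_t,\nabla\omega\rangle\di\meas=0.
\end{equation}
We say that $X$ is \textit{non-collapsed up to a constant} if it is an $\RCD(K,n)$ space and $\meas$ is a constant multiple of $\Haus^n$, see \cite{DG}.

The main theorem of \cite{HZ} states that a compact space is non-collapsed up to a constant if and only if it satisfies both
\begin{equation}\label{eq:lower}
\inf_{x\in X,\,r\in(0,1)}\frac{\meas(B_r(x))}{r^n}>0
\end{equation}
and (\ref{eq:wadf}) for all $\omega$ in
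\[
\mathcal{V}_0:=\{\omega\in D(\Delta_{H,1});\ \Delta_{H,1}\omega\in D(\delta)\}.
\]
It is also shown there that the line with the measure $e^{-x}\di x$ is a counterexample in the non-compact case. Two questions remain: whether (\ref{eq:lower}) is needed, and what (\ref{eq:wadf}) means on a non-compact space. Our first result answers both.

\begin{theorem}[Characterization of the divergence free property]\label{thm:main}
Let $(X,\dist,\meas)$ be an $\RCD(K,N)$ space of essential dimension $n$. Then the following are equivalent:
\begin{enumerate}
\item $E_t$ is weakly asymptotically divergence free;
\item $\rho\in H^{1,2}_\loc(X)$, and $\Delta\rho=c$ weakly on $X$ for some constant $c$.
\end{enumerate}
If $X$ is compact, the same holds with $\mathcal{V}_0$ in place of $\mathcal{V}$.
\end{theorem}

No bound on volumes and no integrability of $\rho$ is assumed. The second result says precisely when these conditions force non-collapsing.

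\begin{theorem}[Sharp range for non-collapsing]\label{thm:range}
Let $K\in\R$, $n\in\mathbb{N}$ and $n\le N<\infty$.
\begin{enumerate}
\item A compact $\RCD(K,N)$ space of essential dimension $n$ is non-collapsed up to a constant if and only if $E_t$ is weakly asymptotically divergence free.
\item The same equivalence holds for all $\RCD(K,N)$ spaces of essential dimension $n$, compact or not, if and only if
\begin{equation}\label{eq:range}
N=n,\qquad\text{or}\quad K>0,\qquad\text{or}\quad K=0\ \text{ and }\ (n-9)(N-n)<16.
\end{equation}
For every other triple $(K,n,N)$ there is a counterexample which is a smooth complete weighted manifold diffeomorphic to $\R^n$.
\end{enumerate}
\end{theorem}

In particular, on $\RCD(0,N)$ spaces the Einstein tensor detects non-collapsing whenever $n\le9$ or $N<17$, and it fails to do so for $(n,N)=(13,17)$.

To pass from (2) to (1) in Theorem \ref{thm:main} we need to bound the volume of small balls from below in terms of $\rho$. The following estimate does this on every $\RCD(K,N)$ space. We write $\phi_B$ for the $\meas$-average of $\phi$ over $B$.

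\begin{theorem}[Bishop-Gromov inequality in the essential dimension]\label{thm:BG}
Let $(X,\dist,\meas)$ be an $\RCD(K,N)$ space of essential dimension $n$ and put $f:=\log\rho$. There is $C=C(K,N)$ such that for all $x\in X$ and $0<r\le R\le1$,
\begin{gather}
\int_{B_r(x)}|f-f_{B_r(x)}|^2\di\meas\le C\meas(B_r(x)),\label{eq:BMO}\\
\frac{\meas(B_R(x))}{R^n}\exp\left(2f_{B_R(x)}\right)\le C\,\frac{\meas(B_r(x))}{r^n}\exp\left(2f_{B_r(x)}\right).\label{eq:BG}
\end{gather}
\end{theorem}

When $E_t$ is square integrable, this reduces (\ref{eq:wadf}) to countably many test forms. It also gives Weyl's law, which can fail on general compact $\RCD$ spaces \cite{DHPW}. We do not know whether the exponent $2$ below is optimal.

\begin{corollary}\label{cor:eigen}
Let $X$ be a compact $\RCD(K,N)$ space of essential dimension $n$ with $\rho\in L^2(X,\meas)$. Let $\lambda_i$ and $\phi_i$ be the eigenvalues and eigenfunctions of $-\Delta$. Then
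\[
\lim_{\lambda\to\infty}\frac{\#\{i;\lambda_i\le\lambda\}}{\lambda^{n/2}}=\frac{\omega_n}{(2\pi)^n}\Haus^n(\mathcal{R}_n^*).
\]
Moreover $X$ is non-collapsed up to a constant as soon as (\ref{eq:wadf}) holds for every $\omega=\di\phi_i$.
\end{corollary}

Let us explain the relation to earlier work. The formula for $\nabla^*g_t$ on which everything rests is due to Honda \cite{Honda} for compact spaces and to Brena-Gigli-Honda-Zhu \cite{BGHZ} in general. In \cite{BGHZ} it is used, under a local form of (\ref{eq:lower}), to show that $\tr\Hess=\Delta$ holds exactly when $\meas$ is a multiple of $\Haus^n$. Brena-Gennaioli \cite{BG} recently proved this equivalence without a volume bound. These results concern the first term in the expansion of $g_t$, whereas (\ref{eq:wadf}) concerns the second.

The work closest to section \ref{sec:density} is that of Ren \cite{Ren}. He proved that $f\in L^2_\loc$, established the identity (\ref{eq:logid}) below for test forms, and corrected Ni's entropy \cite{Ni} by twice the heat average of a cut-off of $f$. We use this corrected entropy, without the cut-off, to prove (\ref{eq:BG}). What we add is the scale invariant bound (\ref{eq:BMO}), which turns an entropy inequality into a uniform volume comparison. We obtain (\ref{eq:BMO}) from a commutator identity of the type used in \cite{AT,BS}. This also gives a proof of (\ref{eq:logid}) that needs no Green function, and our proofs do not depend on the results of \cite{BG,Ren}.

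\section{Heat kernel embedding}\label{sec:prelim}

We fix an $\RCD(K,N)$ space $(X,\dist,\meas)$ of essential dimension $n$, with $N<\infty$ and $X$ not a point, and we collect the known results that we use. Integrals without a domain are over $X$. Unless stated otherwise, $C$ depends only on $K$ and $N$.

\subsection{Volume and elliptic estimates}

The space is proper and geodesic. For $r\le R$, $\lambda\ge1$ and $B=B_r(x)$, the Bishop-Gromov and Poincar\'e inequalities \cite{Sturm06,Rajala,HK} give
\begin{equation}\label{eq:PI}
\meas(B_{\lambda r}(x))\le Ce^{C\lambda}\meas(B),\qquad \int_B|\phi-\phi_B|^2\di\meas\le Cr^2\int_B|\nabla\phi|^2\di\meas,
\end{equation}
with $C=C(K,N,R)$.

Suppose that $w\in H^{1,2}_\loc(B_{2R}(x))$ solves $\Delta w=c$ weakly for a constant $c$. Then $w$ is locally Lipschitz \cite{Jiang}. Since $w+ct$ solves the heat equation, the local maximum principle and the parabolic Harnack inequality \cite{Sturm95,Sturm96} yield
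\begin{gather}
\sup_{B_R(x)}w^-\le C'\left(\|w^-\|_{L^2(B_{2R}(x))}+|c|\right),\label{eq:moser}\\
\sup_{B_R(x)}w\le C'\Big(\inf_{B_R(x)}w+|c|R^2\Big)\qquad\text{if }w\ge0.\label{eq:harnack}
\end{gather}
Here $C'$ may depend on the ball but not on $w$ or $c$. If $K=0$, the constant in (\ref{eq:harnack}) depends only on $N$.

\subsection{Second order differential calculus}

We follow \cite{Gigli}. Let $\Test$ be the algebra of bounded Lipschitz functions $\phi\in D(\Delta)$ with $\Delta\phi\in H^{1,2}$. A \textit{good cut-off} is a compactly supported $\eta\in\Test$ with $0\le\eta\le1$ and $\Delta\eta\in L^\infty$. Given a compact subset of an open set $U$, there is a good cut-off supported in $U$ and equal to $1$ on that subset \cite{AMS}.

The space $H^{1,2}_H=H^{1,2}_H(T^*X)$ is the closure of the test $1$-forms in the norm $(\|\omega\|_{L^2}^2+\|\di\omega\|_{L^2}^2+\|\delta\omega\|_{L^2}^2)^{1/2}$. Its elements have a covariant derivative, and
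\begin{equation}\label{eq:gaffney}
\int|\nabla\omega|^2\di\meas\le\int\left(|\di\omega|^2+|\delta\omega|^2-K|\omega|^2\right)\di\meas.
\end{equation}
If $\phi\in D(\Delta)$, then $\di\phi\in H^{1,2}_H$, $\nabla\di\phi=\Hess_\phi$ and $\delta\di\phi=-\Delta\phi$. If $\phi$ is bounded and Lipschitz and $\omega\in H^{1,2}_H$, then $\phi\omega\in H^{1,2}_H$ and
\begin{equation}\label{eq:leibniz}
\nabla(\phi\omega)=\di\phi\otimes\omega+\phi\nabla\omega,\qquad\delta(\phi\omega)=\phi\,\delta\omega-\langle\di\phi,\omega\rangle.
\end{equation}
If $\phi_1,\phi_2\in D(\Delta)$ are Lipschitz, then $\langle\nabla\phi_1,\nabla\phi_2\rangle\in H^{1,2}$, and its differential is $\Hess_{\phi_1}(\nabla\phi_2,\cdot)+\Hess_{\phi_2}(\nabla\phi_1,\cdot)$. We write $\tr S=\langle S,g\rangle$, and we note that $|g|^2=n$.

Han's Bochner inequality \cite{Han} states that for $\phi\in\Test$ and $0\le\zeta\in H^{1,2}\cap L^\infty$,
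\begin{multline}\label{eq:bochner}
-\frac12\int\langle\nabla\zeta,\nabla|\nabla\phi|^2\rangle\di\meas\\
\ge\int\zeta\left(|\Hess_\phi|^2+\frac{(\tr\Hess_\phi-\Delta\phi)^2}{N-n}+\langle\nabla\phi,\nabla\Delta\phi\rangle+K|\nabla\phi|^2\right)\di\meas,
\end{multline}
where the fraction is omitted if $N=n$. Finally, if $N=n$, then $\meas$ is a multiple of $\Haus^n$ \cite[Theorem 1.3]{BGHZ}.

\subsection{The heat kernel and the metric $g_t$}

Let $h_s$ be the heat flow and put $p_{x,s}:=p(x,\cdot,s)\in\Test$. By \cite{JLZ}, and by \cite{Davies} for the Laplacian, for $0<s\le4$ we have
\begin{equation}\label{eq:gauss}
p_{x,s}\ge\frac{e^{-\dist(x,\cdot)^2/3s}}{C\meas(B_{\sqrt s}(x))},\qquad
p_{x,s}+\sqrt s|\nabla p_{x,s}|+s|\Delta p_{x,s}|\le\frac{Ce^{-\dist(x,\cdot)^2/5s}}{\meas(B_{\sqrt s}(x))}.
\end{equation}
Put $u_t(x):=(8\pi t)^{n/2}p(x,x,2t)>0$. By \cite{AHT} and (\ref{eq:gauss}),
\begin{equation}\label{eq:ut}
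u_t\to\rho\quad\meas\text{-a.e. as }t\to0^+,\qquad u_t(x)\le\frac{Ct^{n/2}}{\meas(B_{\sqrt t}(x))}\quad(0<t\le1).
\end{equation}

The pull-back metric is the locally bounded tensor $g_t=\int\di p_{y,t}\otimes\di p_{y,t}\di\meas(y)$. The following facts are in \cite[Section 3 and (1.13)]{BGHZ}. The function $u_t$ is locally Lipschitz, with $\di u_t=2(8\pi t)^{n/2}\int p_{y,t}\di p_{y,t}\di\meas(y)$. It has a local Laplacian $\Delta u_t\in H^{1,2}_\loc$. For compactly supported $\omega\in H^{1,2}_H$,
\begin{equation}\label{eq:divgt}
c(n)t^{n/2}\int\langle g_t,\nabla\omega\rangle\di\meas=-\int\langle\omega,\di\Delta u_t\rangle\di\meas.
\end{equation}

\section{Second principal term in weighted Riemannian case}\label{sec:smooth}

We begin with the smooth case, which supplies the counterexamples. Let $(M^n,g)$ be complete and $\meas=e^{-f}\mathrm{vol}^g$ with $f$ smooth. Then $\rho=e^f$ and $\Delta=\Delta^g-\langle\nabla f,\nabla\cdot\rangle$. For $N>n$ the space is $\RCD(K,N)$ if and only if
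\[
\Ric_N:=\Ric^g+\Hess_f-\frac{\di f\otimes\di f}{N-n}\ge Kg,
\]
see \cite{EKS}. The equation $\Delta\rho=c$ becomes $e^f\Delta^gf=c$, which agrees with the computation on closed weighted manifolds in \cite[Section 3.2]{HZ}. It is the Gelfand equation for $-f$. Dimension $9$ is also the last one in which $-\Delta u=e^u$ has no stable solution on Euclidean space \cite{Farina}, but we do not use this analogy.

\begin{proposition}\label{prop:example}
Assume that (\ref{eq:range}) fails. Then there are a smooth complete metric on $\R^n$ and a smooth non-constant weight $f$ such that $\Ric_N\ge Kg$ and $\Delta\rho$ is constant.
\end{proposition}

\begin{proof}
We have $N>n$ and $K\le0$. If $K<0$, we follow \cite[Example 5.3]{HZ} and take the Euclidean metric and $f=bx_1$ with $b^2=-K(N-n)$. Then $\Ric_N\ge Kg$ and $\Delta\rho=0$.

Now let $K=0$ and $(n-9)(N-n)\ge16$. Then $n\ge10$, so $\gamma:=\frac{n-3}{2n}\in(\frac14,\frac12)$. Let $\rho=\rho(r)$ solve
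\[
\rho''=a+q,\qquad\rho(0)=1,\quad\rho'(0)=0,\qquad\text{where}\quad a:=\rho^{-\gamma},\quad q:=\frac{1-a}{\gamma}.
\]
For $\rho\ge1$ we have $1\le a+q\le1/\gamma$. Hence $\rho$ is a smooth even function on $\R$, with $\rho'>0$ on $(0,\infty)$. From $a'=-\gamma a\rho'/\rho$ and $q'=a\rho'/\rho$ we see that $(\rho')^2-2\rho q$ is constant, so
\[
(\rho')^2=2\rho q.
\]
Put $w:=\rho^{-1/4}\rho'$. This function is odd and positive on $(0,\infty)$, and
\begin{equation}\label{eq:w}
w'=\rho^{-1/4}\left(a+\frac q2\right),\qquad\frac{w''}{w}=-\frac1\rho\left(\Big(\gamma-\frac14\Big)a+\frac q8\right).
\end{equation}
In particular $w'(0)=1$. Thus $g=\di r^2+w^2g_{\mathbb{S}^{n-1}}$ is a smooth complete metric on $\R^n$, and $f=\log\rho$ is smooth and non-constant. We compute
\[
\Delta\rho=\rho''+(n-1)\frac{w'}{w}\rho'-\frac{(\rho')^2}{\rho}=(a+q)+(n-1)\left(a+\frac q2\right)-2q=n(a+\gamma q)=n.
\]

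It remains to check the curvature. The mixed components of $\Ric_N$ vanish. By (\ref{eq:w}) we have $w''\le0$ and $0<w'\le1$ for $r\ge0$. So for a unit vector $T$ tangent to the spheres,
\[
\Ric_N(T,T)=-\frac{w''}{w}+(n-2)\frac{1-(w')^2}{w^2}+\frac{f'w'}{w}\ge0.
\]
In the radial direction, $f''=(a-q)/\rho$ and $(f')^2=2q/\rho$ give
\[
\rho\,\Ric_N(\partial_r,\partial_r)=\left((n-1)\Big(\gamma-\frac14\Big)+1\right)a+\left(\frac{n-9}{8}-\frac{2}{N-n}\right)q\ge0.\qedhere
\]
\end{proof}

\section{The density of the reference measure; proof of Theorem \ref{thm:BG}}\label{sec:density}

From now on $X$ is again a general $\RCD(K,N)$ space and $f=\log\rho$.

\subsection{Forms with prescribed divergence}

The following lemma is a counterpart of Bogovskii's theorem \cite{Bog}. It shows in particular that $\mathcal{V}$ is a large class.

\begin{lemma}\label{lem:bog}
Let $r\le R$, and let $\psi\in L^2(X,\meas)$ vanish outside $B=B_r(x)$ and have integral zero. Then there is $\omega\in H^{1,2}_H$ vanishing outside $B_{2r}(x)$ such that
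\[
\delta\omega=\psi,\qquad\|\nabla\omega\|_{L^2}\le C(K,N,R)\|\psi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\xi:=\min\{1,(2-\dist(x,\cdot)/r)^+\}$ and $w:=\xi^2+\epsilon$, where $0<\epsilon<1$. By the Lax-Milgram theorem there is $\phi\in H^{1,2}$ such that
\[
\int\left(w\langle\nabla\phi,\nabla\zeta\rangle+\epsilon\phi\zeta\right)\di\meas=\int\psi\zeta\di\meas,\qquad\forall\zeta\in H^{1,2}.
\]
Replacing $\zeta$ by $\zeta/w$ shows that $\phi\in D(\Delta)$. Hence $\omega_\epsilon:=w\di\phi\in H^{1,2}_H$, with
\[
\delta\omega_\epsilon=\psi-\epsilon\phi,\qquad\di\omega_\epsilon=2\xi\di\xi\wedge\di\phi.
\]
Take $\zeta=\phi$. Since $\int\psi\phi\di\meas=\int_B\psi(\phi-\phi_B)\di\meas$ and $w\ge1$ on $B$, the Poincar\'e inequality gives
\[
\int\left(w|\nabla\phi|^2+\epsilon\phi^2\right)\di\meas\le Cr^2\|\psi\|_{L^2}^2.
\]
It follows that
\begin{gather*}
r^{-1}\|\omega_\epsilon\|_{L^2}+\|\di\omega_\epsilon\|_{L^2}\le C\|\psi\|_{L^2},\\
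\|\epsilon\phi\|_{L^2}+\|\omega_\epsilon\|_{L^2(X\setminus B_{2r}(x))}\le C\sqrt\epsilon\,r\|\psi\|_{L^2}.
\end{gather*}
Let $\omega$ be a weak limit point of $\omega_\epsilon$ in $H^{1,2}_H$ as $\epsilon\to0^+$, and apply (\ref{eq:gaffney}).
\end{proof}

\subsection{The logarithm of the density}

The next proposition is proved in the appendix.

\begin{proposition}\label{prop:comm}
Let $\omega\in H^{1,2}_H$ have compact support. Then for $0<t\le1$,
\[
\|\langle\omega,\di\log u_t\rangle\|_{L^1}\le C\left(\|\nabla\omega\|_{L^1}+\|\delta\omega\|_{L^1}\right).
\]
Moreover $\langle\omega,\di\log u_t\rangle\to\tr\nabla\omega+\delta\omega$ in $L^1$ as $t\to0^+$.
\end{proposition}

\begin{proposition}\label{prop:log}
We have $f\in L^2_\loc$, and (\ref{eq:BMO}) holds for all $r\le R<\infty$ with $C=C(K,N,R)$. For compactly supported $\omega\in H^{1,2}_H$,
\begin{equation}\label{eq:logid}
\int f\,\delta\omega\di\meas=\int\tr\nabla\omega\di\meas.
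\end{equation}
Moreover, for $x\in X$ and $r\le1$,
\begin{equation}\label{eq:tail}
\int|f-f_{B_r(x)}|\,e^{-\dist(x,\cdot)^2/15r^2}\di\meas\le C\meas(B_r(x)).
\end{equation}
\end{proposition}

\begin{proof}
Let $B$, $\psi$ and $\omega$ be as in Lemma \ref{lem:bog}. Proposition \ref{prop:comm}, the Cauchy-Schwarz inequality and (\ref{eq:PI}) give
\[
\left|\int\psi\log u_t\di\meas\right|=\left|\int\langle\omega,\di\log u_t\rangle\di\meas\right|\le C\meas(B)^{1/2}\|\psi\|_{L^2}.
\]
By duality, $\|\log u_t-(\log u_t)_B\|_{L^2(B)}\le C\meas(B)^{1/2}$. Since $\log u_t$ converges almost everywhere to the finite function $f$, Chebyshev's inequality shows that the averages $(\log u_t)_B$ stay bounded along any sequence $t\to0^+$. Hence $\log u_t\to f$ weakly in $L^2(B)$, and (\ref{eq:BMO}) follows.

For a compactly supported $\omega\in H^{1,2}_H$ we let $t\to0^+$ in
\[
\int\delta\omega\,\log u_t\di\meas=\int\langle\omega,\di\log u_t\rangle\di\meas.
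\]
Since $\int\delta\omega\di\meas=0$, Proposition \ref{prop:comm} gives (\ref{eq:logid}).

Finally, (\ref{eq:BMO}) and (\ref{eq:PI}) imply $|f_{B_r(y)}-f_{B_r(y')}|\le C$ when $\dist(y,y')\le r\le1$. Chaining along a geodesic, we get
\[
\int_{B_r(y)}|f-f_{B_r(x)}|\di\meas\le C\left(1+\frac{\dist(x,y)}{r}\right)\meas(B_{r/2}(y)).
\]
Let $y$ run over a maximal $r$-separated set, so that the balls $B_r(y)$ cover $X$ and the balls $B_{r/2}(y)$ are disjoint. The points with $(j-1)r\le\dist(x,y)<jr$ contribute at most $Cje^{Cj}e^{-((j-2)^+)^2/15}\meas(B_r(x))$ to (\ref{eq:tail}). This is summable in $j$.
\end{proof}

\subsection{Volume comparison}

\begin{proof}[Proof of Theorem \ref{thm:BG}]
It remains to prove (\ref{eq:BG}), and we may assume $K\le0$. Fix $x$, write $p=p_{x,s}$ for $0<s\le1$, and put
\[
H(s):=-\int p\log p\di\meas,\qquad F(s):=\int\frac{|\nabla p|^2}{p}\di\meas,\qquad L(s):=\int fp\di\meas.
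\]
By (\ref{eq:gauss}),
\begin{equation}\label{eq:dom}
|\Delta p|+\frac{|\nabla p|^2}{p}\le\frac{Ce^{-\dist(x,\cdot)^2/15s}}{s\,\meas(B_{\sqrt s}(x))}.
\end{equation}
Together with (\ref{eq:gauss}) and (\ref{eq:tail}), this shows that the three integrals are finite, that $H'=F$ and $L'=\int f\Delta p\di\meas$, and that
\begin{equation}\label{eq:compare}
sF(s)+|H(s)-\log\meas(B_{\sqrt s}(x))|+|L(s)-f_{B_{\sqrt s}(x)}|\le C.
\end{equation}
So it suffices to prove that the corrected entropy
\[
W(s):=sF(s)+H(s)+2L(s)-\frac n2\log s
\]
satisfies $W(R^2)\le W(r^2)+C$.

For $\epsilon>0$ let $v:=\log(1+p/\epsilon)\in\Test$ and
\[
F_\epsilon(s):=\int\langle\nabla p,\nabla v\rangle\di\meas=\int\frac{|\nabla p|^2}{p+\epsilon}\di\meas.
\]
We differentiate in $s$ and use $\Delta p=(p+\epsilon)(\Delta v+|\nabla v|^2)$ to get
\[
F_\epsilon'=\int\left(2\langle\nabla v,\nabla\Delta p\rangle-|\nabla v|^2\Delta p\right)\di\meas=\int\left(2(p+\epsilon)\langle\nabla v,\nabla\Delta v\rangle+\langle\nabla p,\nabla|\nabla v|^2\rangle\right)\di\meas.
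\]
Now $\int\langle\nabla v,\nabla\Delta v\rangle\di\meas\le0$. We apply (\ref{eq:bochner}) with $\zeta=p$, and then $|\Hess_v+g/2s|^2\ge0$. This yields
\begin{equation}\label{eq:Feps}
F_\epsilon'\le-2\int p|\Hess_v|^2\di\meas+2|K|F_\epsilon\le\frac2s\int p\tr\Hess_v\di\meas+\frac{n}{2s^2}+2|K|F_\epsilon.
\end{equation}

Consider $\omega:=p\di v\in H^{1,2}_H$. It satisfies $\tr\nabla\omega=p\tr\Hess_v+\langle\nabla p,\nabla v\rangle\in L^1$ and
\[
-\delta\omega=D_\epsilon:=\frac{p}{p+\epsilon}\Delta p+\frac{\epsilon}{(p+\epsilon)^2}|\nabla p|^2.
\]
We have $|\omega|\le|\nabla p|$, and $|D_\epsilon|$ is bounded by the left hand side of (\ref{eq:dom}). By (\ref{eq:tail}), both $|\omega|$ and $|D_\epsilon|$ remain integrable after multiplication by $1+|f|$. Apply (\ref{eq:logid}) to $\eta_j\omega$, where $\eta_j\uparrow1$ are compactly supported and $1/j$-Lipschitz, and let $j\to\infty$. We obtain
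\[
\int p\tr\Hess_v\di\meas=-F_\epsilon-\int fD_\epsilon\di\meas.
\]
Substituting this in (\ref{eq:Feps}) gives
\[
(sF_\epsilon)'+F_\epsilon+2\int fD_\epsilon\di\meas-\frac{n}{2s}\le2|K|sF_\epsilon\le C.
\]
Integrate over $[r^2,R^2]$ and let $\epsilon\to0^+$. Since $F_\epsilon\uparrow F$ and $D_\epsilon\to\Delta p$, dominated convergence gives $W(R^2)\le W(r^2)+C$.
\end{proof}

\begin{corollary}\label{cor:vol}
For every compact $A\subset X$ there is $C_A>0$ such that $\rho\ge C_A^{-1}$ almost everywhere on $A$ and
\begin{equation}\label{eq:utbound}
u_t(x)\le C_A\left(\rho_{B_{\sqrt t}(x)}\right)^2,\qquad\forall x\in A,\ \forall t\in(0,1].
\end{equation}
\end{corollary}

\begin{proof}
Take $R=1$ in (\ref{eq:BG}). The left hand side has a positive lower bound on $A$, because $f\in L^1_\loc$. As $r\to0^+$, the right hand side tends to $C\omega_n\rho(x)$ at every Lebesgue point of $f$ in $\mathcal{R}_n^*$. This is the first claim. The second follows by taking $r=\sqrt t$ and using (\ref{eq:ut}) and Jensen's inequality.
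\end{proof}

\begin{corollary}\label{cor:lip}
Assume that $\rho$ has a locally Lipschitz representative. Then this representative is positive, and
\begin{gather}
\int\rho\tr\nabla\omega\di\meas=0\qquad\text{for all compactly supported }\omega\in H^{1,2}_H,\label{eq:first}\\
\tr\Hess_\phi=\Delta\phi+\langle\nabla f,\nabla\phi\rangle\qquad\text{for all }\phi\in D(\Delta).\label{eq:drift}
\end{gather}
If $\rho$ is constant, then $X$ is non-collapsed up to a constant.
\end{corollary}

\begin{proof}
Positivity follows from Corollary \ref{cor:vol}. So $f$ is locally Lipschitz, and (\ref{eq:logid}) reads $\int\langle\di f,\omega\rangle\di\meas=\int\tr\nabla\omega\di\meas$. Replacing $\omega$ by $\rho\omega$ gives (\ref{eq:first}). Taking $\omega=\eta\di\phi$, with $\eta$ Lipschitz and compactly supported, gives (\ref{eq:drift}).

If $\rho$ is constant, then $|\Hess_\phi|^2\ge(\Delta\phi)^2/n$ by (\ref{eq:drift}). Thus (\ref{eq:bochner}) implies the Bochner inequality with dimension $n$, and $X$ is an $\RCD(K,n)$ space \cite{EKS}. Hence $\meas$ is a multiple of $\Haus^n$ by \cite[Theorem 1.3]{BGHZ}.
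\end{proof}

\section{Second principal term in $\RCD$ case; proof of Theorem \ref{thm:main}}

\subsection{A key formula}

Let $\mathcal{D}$ be the space of compactly supported $\psi\in D(\Delta)$ with integral zero. Lemma \ref{lem:bog} shows that $\delta\mathcal{V}=\mathcal{D}$. For $\omega\in\mathcal{V}$, the function $\langle E_t,\nabla\omega\rangle$ is integrable exactly when $\rho\tr\nabla\omega$ is. In that case we can integrate by parts twice in (\ref{eq:divgt}) to get
\begin{equation}\label{eq:key}
\int\langle E_t,\nabla\omega\rangle\di\meas=-\int u_t\,\Delta\delta\omega\di\meas-\frac1t\int\rho\tr\nabla\omega\di\meas.
\end{equation}

\begin{remark}\label{rem:class}
If $X$ is compact, then $\mathcal{V}_0\subset\mathcal{V}$ and $\delta\mathcal{V}_0=\mathcal{D}$. Indeed, for $\omega\in\mathcal{V}_0$ and $\phi\in D(\Delta)$,
\[
-\int\delta\omega\,\Delta\phi\di\meas=\int\langle\Delta_{H,1}\omega,\di\phi\rangle\di\meas=\int\phi\,\delta\Delta_{H,1}\omega\di\meas.
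\]
So $\delta\omega\in D(\Delta)$ by self-adjointness. Conversely, given $\psi\in\mathcal{D}$, solve $-\Delta\phi=\psi$. Then $\omega=\di\phi$ satisfies $\delta\omega=\psi$ and $\Delta_{H,1}\omega=\di\psi\in D(\delta)$.
\end{remark}

\subsection{A compactness lemma}

We need a simple form of Weyl's lemma. See \cite{PZZ} for a more general one.

\begin{lemma}\label{lem:weyl}
Let $U\subset X$ be open and $z\in L^2_\loc(U)$. Assume $\int z\Delta\psi\di\meas=0$ for all $\psi\in\mathcal{D}$ supported in $U$. Then $z\in H^{1,2}_\loc(U)$, and $\Delta z=c$ on $U$ for some constant $c$.
\end{lemma}

\begin{proof}
By linearity there is $c$ with $\int z\Delta\psi\di\meas=c\int\psi\di\meas$ for all $\psi\in D(\Delta)$ compactly supported in $U$. Take $\psi=\eta\phi$, where $\eta$ is a good cut-off supported in $U$ and $\phi\in D(\Delta)$. This gives $|\int\eta z\Delta\phi\di\meas|\le C'\|\phi\|_{H^{1,2}}$, with $C'$ independent of $\phi$. For $\phi=h_{2s}(\eta z)$ we get
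\[
\|\nabla h_s(\eta z)\|_{L^2}^2\le C'\left(\|\eta z\|_{L^2}+\|\nabla h_s(\eta z)\|_{L^2}\right).
\]
Letting $s\to0^+$ shows $\eta z\in H^{1,2}$. The weak equation follows by density.
\end{proof}

The next lemma takes the place of (\ref{eq:lower}). Its proof combines the uniform boundedness principle with a splitting into an $L^2$-bounded part and a part controlled by the Harnack inequality. A splitting of this kind is also used in \cite{Ren}.

\begin{lemma}\label{lem:compact}
Let $w_j\in L^2_\loc(X)$ be nonnegative and converge almost everywhere to a finite function $w$. Assume
\[
\sup_j\left|\int w_j\Delta\psi\di\meas\right|<\infty,\qquad\forall\psi\in\mathcal{D}.
\]
Then $w\in L^2_\loc$ and $w_j\to w$ weakly in $L^2_\loc$.
\end{lemma}

\begin{proof}
It is enough to bound $w_j$ in $L^2(B_R)$ for an arbitrary ball $B_R=B_R(x)$. The constants $C'$ below do not depend on $j$.

Let $\mathcal{D}'$ consist of the $\psi\in\mathcal{D}$ which vanish outside $B_{4R}$. This is a closed subspace of $D(\Delta)$. On it, the Poincar\'e inequality gives
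\[
\|\psi\|_{L^2}^2\le C'\|\nabla\psi\|_{L^2}^2\le C'\|\psi\|_{L^2}\|\Delta\psi\|_{L^2},
\]
so $\|\Delta\psi\|_{L^2}$ is a complete norm. By the uniform boundedness principle,
\[
\left|\int w_j\Delta\psi\di\meas\right|\le C'\|\Delta\psi\|_{L^2},\qquad\forall\psi\in\mathcal{D}'.
\]
By the Riesz representation theorem there is $v_j$ with $\|v_j\|_{L^2}\le C'$ such that $z_j:=w_j-v_j$ is orthogonal to $\Delta\mathcal{D}'$. Lemma \ref{lem:weyl} shows that $\Delta z_j=c_j$ on $B_{4R}$ for some constant $c_j$.

We claim that $M_j:=|c_j|+\|z_j\|_{L^2(B_R)}$ is bounded, which finishes the proof. Otherwise $M_j\to\infty$ along a subsequence. Put $y_j:=z_j/M_j$. Since $w_j\ge0$, we have $y_j^-\le|v_j|/M_j$. So (\ref{eq:moser}) gives $y_j\ge-C'$ on $B_{2R}$. We apply (\ref{eq:harnack}) to $y_j+C'$ and use $\|y_j\|_{L^2(B_R)}\le1$. This shows that $y_j$ is uniformly bounded on $B_R$.

On the other hand $y_j=(w_j-v_j)/M_j\to0$ in measure on $B_R$. Hence $y_j\to0$ in $L^2(B_R)$. For a nonzero good cut-off $\eta$ supported in $B_R$, it follows that
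\[
\frac{c_j}{M_j}\int\eta\di\meas=\int y_j\Delta\eta\di\meas\to0.
\]
This contradicts $|c_j|/M_j+\|y_j\|_{L^2(B_R)}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Assume (1). For each $\psi\in\mathcal{D}$ choose $\omega\in\mathcal{V}$ with $\delta\omega=\psi$, and put $\ell(\psi):=\int\rho\tr\nabla\omega\di\meas\in\R$. If $X$ is compact, Remark \ref{rem:class} allows us to choose $\omega\in\mathcal{V}_0$. Fix a sequence $t_j\to0^+$. By (\ref{eq:key}),
\begin{equation}\label{eq:two}
\int u_{t_j}\Delta\psi\di\meas+\frac{\ell(\psi)}{t_j}\to0,\qquad\forall\psi\in\mathcal{D}.
\end{equation}

We use Lemma \ref{lem:compact} twice. First, $t_ju_{t_j}\to0$ almost everywhere by (\ref{eq:ut}), and $\int t_ju_{t_j}\Delta\psi\di\meas\to-\ell(\psi)$ by (\ref{eq:two}). The lemma shows that $t_ju_{t_j}\to0$ weakly in $L^2_\loc$. Hence $\ell(\psi)=0$ for all $\psi$.

Now (\ref{eq:two}) says that $\int u_{t_j}\Delta\psi\di\meas\to0$. The lemma, applied to $u_{t_j}$, shows that $\rho\in L^2_\loc$ and that $\int\rho\Delta\psi\di\meas=0$ for all $\psi\in\mathcal{D}$. Lemma \ref{lem:weyl} gives (2).

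Conversely, assume (2) and let $\omega\in\mathcal{V}$. Then $\rho$ is locally Lipschitz. So $\rho\tr\nabla\omega$ is integrable, and its integral is zero by (\ref{eq:first}). By (\ref{eq:utbound}), the functions $u_t$ are uniformly bounded on the support of $\omega$. Therefore (\ref{eq:key}), (\ref{eq:ut}) and dominated convergence yield
\[
\lim_{t\to0^+}\int\langle E_t,\nabla\omega\rangle\di\meas=-\int\rho\,\Delta\delta\omega\di\meas=-c\int\delta\omega\di\meas=0.
\]
This is (1). In the compact case it covers all $\omega\in\mathcal{V}_0$, by Remark \ref{rem:class}. \hfill$\square$

\section{The non-collapsed condition; proof of Theorem \ref{thm:range}}

\subsection{A Liouville theorem for the density}

\begin{theorem}\label{thm:liouville}
Let $X$ be an $\RCD(0,N)$ space of essential dimension $n<N$, where $(n-9)(N-n)<16$. If $\rho\in H^{1,2}_\loc$ and $\Delta\rho=c$ for a constant $c$, then $\rho$ is constant.
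\end{theorem}

\begin{proof}
The assumption on the dimensions says that
\[
\kappa:=\frac{9-n}{16}+\frac{1}{N-n}>0.
\]

\textbf{Step 1.} We derive a differential inequality for $P:=|\nabla\rho|^2/\rho$.

The function $\rho$ is locally Lipschitz, and it is positive by Corollary \ref{cor:lip}. For a good cut-off $\eta$, the product $\eta\rho$ is a Lipschitz function in $D(\Delta)$, with
\[
\Delta(\eta\rho)=\rho\Delta\eta+2\langle\nabla\eta,\nabla\rho\rangle+c\eta.
\]
Using a second good cut-off equal to $1$ near the support of $\eta$, we see that $\langle\nabla\eta,\nabla\rho\rangle\in H^{1,2}$. Thus $\rho$ coincides on each ball with an element of $\Test$. In particular $P\in H^{1,2}_\loc\cap L^\infty_\loc$. By (\ref{eq:drift}) and the identity $\di(\rho P)=2\Hess_\rho(\nabla\rho,\cdot)$,
\[
\tr\Hess_\rho=c+P,\qquad\frac{\Hess_\rho(\nabla\rho,\nabla\rho)}{\rho}=\frac12P^2+\frac12\langle\nabla P,\nabla\rho\rangle.
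\]
Consider the tensor
\[
S:=\frac14\left(Pg+\frac{\di\rho\otimes\di\rho}{\rho}\right),\qquad|S|^2=\frac{n+3}{16}P^2.
\]
Then
\[
|\Hess_\rho|^2\ge2\langle\Hess_\rho,S\rangle-|S|^2=\frac c2P+\frac14\langle\nabla P,\nabla\rho\rangle+\frac{9-n}{16}P^2.
\]
Let $0\le\zeta\in H^{1,2}\cap L^\infty$ have compact support. The Bochner inequality (\ref{eq:bochner}) gives
\[
-\frac12\int\langle\nabla\zeta,\nabla(\rho P)\rangle\di\meas\ge\int\zeta\left(\frac c2P+\frac14\langle\nabla P,\nabla\rho\rangle+\kappa P^2\right)\di\meas.
\]
Since $-\int P\langle\nabla\zeta,\nabla\rho\rangle\di\meas=\int\zeta(\langle\nabla P,\nabla\rho\rangle+cP)\di\meas$, the terms containing $c$ cancel. We are left with
\begin{equation}\label{eq:P}
2\kappa\int\zeta P^2\di\meas+\int\rho\langle\nabla\zeta,\nabla P\rangle\di\meas\le\frac12\int\zeta\langle\nabla P,\nabla\rho\rangle\di\meas.
\end{equation}

\textbf{Step 2.} We prove a weighted Caccioppoli inequality.

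Fix an integer $k\ge N$ with $k\ge1+(N+\frac12)^2/4\kappa$. Let $\eta\ge0$ be Lipschitz with compact support, and put
\begin{gather*}
J:=\int\rho^{-N}P^{k+2}\eta^2\di\meas,\qquad I:=\int\rho^{1-N}P^{k-1}|\nabla P|^2\eta^2\di\meas,\\
Q:=\int\rho^{1-N}P^{k+1}|\nabla\eta|^2\di\meas.
\end{gather*}
Take $\zeta=\rho^{-N}P^k\eta^2$ in (\ref{eq:P}). Using $|\nabla\rho|=\sqrt{\rho P}$ and the Cauchy-Schwarz inequality, we get
\[
2\kappa J+kI\le\Big(N+\frac12\Big)\sqrt{JI}+2\sqrt{IQ}\le\kappa J+\left(\frac{(N+\frac12)^2}{4\kappa}+1\right)I+Q.
\]
Hence $\kappa J\le Q$.

\textbf{Final step.} We show that $P=0$.

Fix $x\in X$ and $R\ge1$. Let $\eta=\xi^{k+2}$, where $\xi=\min\{1,(2-\dist(x,\cdot)/R)^+\}$. Below, $C'$ is independent of $R$. H\"older's inequality gives
\[
\kappa J\le Q\le\frac{C'}{R^2}\,J^{\frac{k+1}{k+2}}\left(\int_{B_{2R}(x)}\rho^{k+2-N}\di\meas\right)^{\frac1{k+2}}.
\]
Since $K=0$, we have $\rho\le C'R^2$ on $B_{2R}(x)$ by (\ref{eq:harnack}), and $\meas(B_{2R}(x))\le C'R^N$ by the Bishop-Gromov inequality. Therefore
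\[
\int_{B_R(x)}\rho^{-N}P^{k+2}\di\meas\le J\le C'R^{-2(k+2)}R^{2(k+2-N)}R^N=C'R^{-N}.
\]
Letting $R\to\infty$ gives $P=0$. So $\rho$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}

If $X$ is non-collapsed up to a constant, then $\rho$ is constant. So $E_t$ is weakly asymptotically divergence free by Theorem \ref{thm:main}.

Conversely, assume that $E_t$ is weakly asymptotically divergence free, so that $\Delta\rho=c$. By Corollary \ref{cor:lip} it suffices to show that $\rho$ is constant. If $X$ is compact, integration gives $c=0$, and then $\int|\nabla\rho|^2\di\meas=0$. This proves (1).

We now go through the cases in (\ref{eq:range}). If $N=n$, then $\rho$ is constant by \cite[Theorem 1.3]{BGHZ}. If $N>n$ and $K>0$, then $X$ is compact by the Bonnet-Myers theorem \cite{Sturm06}. The remaining case is Theorem \ref{thm:liouville}.

If (\ref{eq:range}) fails, Proposition \ref{prop:example} provides a smooth $\RCD(K,N)$ space of essential dimension $n$ on which $\Delta\rho$ is constant but $\rho$ is not. Its approximate Einstein tensor is weakly asymptotically divergence free by Theorem \ref{thm:main}, and its measure is not a multiple of $\Haus^n$. This proves (2). \hfill$\square$

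\subsection{Proof of Corollary \ref{cor:eigen}}

By (\ref{eq:utbound}), the functions $u_t$, $t\le1$, are dominated by a multiple of the square of the Hardy-Littlewood maximal function of $\rho$. This square is integrable, because $\meas$ is doubling and $\rho\in L^2$. Hence $u_t\to\rho$ in $L^1$. In particular
\[
(8\pi t)^{n/2}\sum_ie^{-2\lambda_it}=\int u_t\di\meas\to\Haus^n(\mathcal{R}_n^*),
\]
and Weyl's law follows from Karamata's theorem, as in \cite{AHT}.

For $\omega=\di\phi_i$, the right hand side of (\ref{eq:key}) is
\[
\lambda_i^2\int u_t\phi_i\di\meas-\frac1t\int\rho\tr\Hess_{\phi_i}\di\meas.
\]
Since $\phi_i$ is bounded, the first term converges to $\lambda_i^2\int\rho\phi_i\di\meas$. If (\ref{eq:wadf}) holds, the coefficient of $1/t$ must therefore vanish, and then $\int\rho\phi_i\di\meas=0$ whenever $\lambda_i\ne0$. So $\rho$ is constant, and Corollary \ref{cor:lip} applies. \hfill$\square$

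\section{Appendix: proof of Proposition \ref{prop:comm}}

Fix $t\in(0,1]$ and put $\Pi(x):=p(x,x,2t)$. For $x\in X$ and $\sigma\in(0,t]$ we abbreviate
\[
a:=p_{x,2t-\sigma},\qquad b:=p_{x,\sigma}.
\]
For a tensor $S$ of type $(0,2)$ and a function $w$, define
\begin{align*}
\mathcal{A}_tS(x)&:=\frac{2}{\Pi(x)}\int_0^t\int\langle S,\di a\otimes\di b+\di b\otimes\di a\rangle\di\meas\di\sigma,\\
\mathcal{B}_tw(x)&:=\frac{1}{\Pi(x)}\int w\,p_{x,t}^2\di\meas+\frac{2}{\Pi(x)}\int_0^t\int w\left(\langle\di a,\di b\rangle+b\Delta a\right)\di\meas\di\sigma.
\end{align*}

\textbf{Step 1.} We bound these operators.

By (\ref{eq:gauss}) and (\ref{eq:PI}),
\begin{gather*}
p_{x,t}+\sqrt t|\di a|+t|\Delta a|\le C\Pi(x),\\
\left(1+\frac{\dist(x,\cdot)}{\sqrt\sigma}\right)\left(b+\sqrt\sigma|\di b|\right)\le Cp_{x,2\sigma}.
\end{gather*}
The positive operator
\[
\mathcal{M}_t:=h_{2t}+\int_0^t\frac{h_{2\sigma}}{\sqrt{t\sigma}}\di\sigma
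\]
has norm at most $3$ on $L^1$ and on $L^\infty$. The estimates above show that, for any bounded Lipschitz function $\phi$,
\begin{equation}\label{eq:AB}
|\mathcal{A}_tS|\le C\mathcal{M}_t|S|,\qquad|\mathcal{A}_t(\phi S)-\phi\mathcal{A}_tS|\le C\sqrt t\Lip(\phi)\mathcal{M}_t|S|.
\end{equation}
The same two bounds hold for $\mathcal{B}_t$.

Next, $\int p_{x,t}^2\di\meas=\Pi(x)$ and $\int(\langle\di a,\di b\rangle+b\Delta a)\di\meas=0$. Hence $\mathcal{B}_t1=1$. If $w$ is Lipschitz with compact support $Z$, then
\[
|w(z)-w(x)|\le\Lip(w)\dist(x,z)\left(1_Z(x)+1_Z(z)\right),
\]
and so $|\mathcal{B}_tw-w|\le C\sqrt t\Lip(w)(1_Z+\mathcal{M}_t1_Z)$. By density,
\begin{equation}\label{eq:Blimit}
\mathcal{B}_tw\to w\quad\text{in }L^1\text{ as }t\to0^+,\qquad\forall w\in L^1.
\end{equation}

\textbf{Step 2.} For compactly supported $\omega\in H^{1,2}_H$ we prove the exact formula
\begin{equation}\label{eq:exact}
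\langle\omega,\di\log u_t\rangle=\mathcal{A}_t(\nabla\omega)+\mathcal{B}_t(\delta\omega)\qquad\meas\text{-a.e.}
\end{equation}
Together with Step 1, it gives the first assertion of the proposition.

Put $I_\sigma(x):=\int b\langle\omega,\di a\rangle\di\meas$. At $\sigma=t$ we have $I_t(x)=\frac12\int p_{x,t}^2\,\delta\omega\di\meas$. Integration by parts and (\ref{eq:leibniz}) give
\begin{align*}
\partial_\sigma I_\sigma(x)&=\int\left(\Delta b\langle\omega,\di a\rangle-b\langle\omega,\di\Delta a\rangle\right)\di\meas\\
&=\int\left(\Delta b\langle\omega,\di a\rangle+\Delta a\langle\omega,\di b\rangle-b\Delta a\,\delta\omega\right)\di\meas\\
&=-\int\left(\langle\nabla\omega,\di a\otimes\di b+\di b\otimes\di a\rangle+\left(\langle\di a,\di b\rangle+b\Delta a\right)\delta\omega\right)\di\meas.
\end{align*}
In the last line we used $\Hess_a(\nabla b,\cdot)+\Hess_b(\nabla a,\cdot)=\di\langle\di a,\di b\rangle$. That step is immediate for test forms, and it extends to $H^{1,2}_H$ by continuity. By Step 1 we may integrate over $(0,t]$ for almost every $x$. Thus $2I_\sigma/\Pi$ converges almost everywhere, as $\sigma\to0^+$, to the right hand side of (\ref{eq:exact}).

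To identify this limit, put $G(x,y):=\langle\omega,\di p_{y,t}\rangle(x)$. Since $|\di p_{y,t}|\le Ct^{-1/2}p_{y,2t}$, we have $G\in L^1(\meas\otimes\meas)$. For $\sigma<t$ the semigroup property gives $a=\int p(x,y,t-\sigma)p_{y,t}\di\meas(y)$, and hence
\[
I_\sigma(x)=\int p(x,y,t-\sigma)\,\big(h_\sigma G(\cdot,y)\big)(x)\di\meas(y).
\]
As $\sigma\to0^+$, the second factor tends to $G$ in $L^1(\meas\otimes\meas)$. The first factor tends to $p(x,y,t)$, and it is uniformly bounded for $x$ in a compact set and $\sigma\le t/2$. Therefore
\[
I_\sigma\to\int p_{y,t}\langle\omega,\di p_{y,t}\rangle\di\meas(y)=\frac12\langle\omega,\di\Pi\rangle\qquad\text{in }L^1_\loc.
\]
Since $\di\Pi/\Pi=\di\log u_t$, this proves (\ref{eq:exact}).

\textbf{Final step.} We compute the limit of $\mathcal{A}_t$.

The left hand side of (\ref{eq:exact}) is linear over functions in $\omega$. Let $\phi$ be bounded and Lipschitz. Apply (\ref{eq:exact}) to $\phi\omega$, and subtract $\phi$ times (\ref{eq:exact}) for $\omega$. By (\ref{eq:leibniz}) and the commutator bounds of Step 1,
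\[
\left\|\mathcal{A}_t(\di\phi\otimes\omega)-\mathcal{B}_t\langle\di\phi,\omega\rangle\right\|_{L^1}\le C\sqrt t\Lip(\phi)\left(\|\nabla\omega\|_{L^1}+\|\delta\omega\|_{L^1}\right).
\]
In view of (\ref{eq:Blimit}), $\mathcal{A}_tS\to\tr S$ in $L^1$ for $S=\di\phi\otimes\omega$. Such tensors span a dense subspace of the $L^1$ tensors of type $(0,2)$, and the operators $\mathcal{A}_t$ are uniformly bounded by (\ref{eq:AB}). Hence $\mathcal{A}_tS\to\tr S$ in $L^1$ for every $S\in L^1$. The second assertion of the proposition now follows from (\ref{eq:exact}) and (\ref{eq:Blimit}). \hfill$\square$

\end{document}
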